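# Bott Vanishing for D-bar Sparks without Transgression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson attached refined Chern classes in $H^*(X,\mathcal O^\times)$ to holomorphic bundles and proved a Bott vanishing theorem for them. We give a short proof which uses only the fact that these classes lift the integral Chern classes. It rests on the observation that a product of two or more classes in $H^*(X,\mathcal O^\times)$ is determined by the integral classes of its factors. The proof applies to arbitrary lifts and in the sharp range of degrees.

**Table of Contents**

0. Introduction
1. The Ring of $\bar\partial$-Spark Classes
2. Products in $H^*(X,\mathcal O^\times)$
3. Bott Vanishing

## 0. INTRODUCTION

Bott discovered that the rational Chern ring of the normal bundle of a holomorphic foliation vanishes above twice the codimension [2]. Cheeger and Simons showed how vanishing results of this kind yield secondary invariants in the ring of differential characters [4]. In [8] Harvey and Lawson built a $\bar\partial$-version $\widehat{\mathbf H}^{0,*}(X)$ of that ring for a complex manifold $X$. It comes with two ring homomorphisms: $\delta_1$ takes values in $(0,*)$-forms and has kernel $H^*(X,\mathcal O^\times)$, and $\delta_2$ takes values in integral cohomology. They assigned to each holomorphic bundle $E$ classes
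$$\widehat d_i(E)\in H^{2i-1}(X,\mathcal O^\times)\qquad\text{with}\qquad \delta_2\,\widehat d_i(E)=c_i(E).$$

The theorem displayed in their introduction, proved as [8, Theorem 13.2], is a Bott vanishing theorem for these classes. Our aim is a simpler proof of it. Say that $P\in\mathbb Z[t_1,\dots,t_q]$ has *weight* $k$ if it is homogeneous of degree $k$ when $t_i$ is given degree $i$.

**Theorem.** *Let $N$ be the normal bundle of a holomorphic foliation of codimension $q$ on a complex manifold $X$. Let $x_i\in H^{2i-1}(X,\mathcal O^\times)$, $1\le i\le q$, be any classes with $\delta_2x_i=c_i(N)$. If $P$ has weight $k>q$, then*
$$P(x_1,\dots,x_q)\ \in\ \operatorname{Image}\{H^{2k-1}(X;\mathbb C^\times)\to H^{2k-1}(X,\mathcal O^\times)\}.$$

The result of Harvey and Lawson is the case $x_i=\widehat d_i(N)$, $k>2q$. Their proof compares the Cheeger–Simons classes of a hermitian connection with those of a Bott connection. It expresses the difference by a transgression integral and computes the Hodge type of that integral. Hao [7] later extended the theory, including the vanishing theorem, to Deligne cohomology of higher level.

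The comparison turns out to be unnecessary. Since $N$ has rank $q$, every monomial of weight $k>q$ has at least two factors. We show in §2 that such a product depends only on the integral classes of its factors. So the $x_i$ may be replaced by lifts whose curvatures are Bott's forms, and for these the theorem is immediate. The argument needs no hermitian metric, no transgression formula and no construction of secondary Chern classes.

No result of [8] or [7] is assumed. In §1 we recover the ring $\widehat{\mathbf H}^{0,*}(X)$, which is needed to state the theorem, from one long exact sequence and the standard ring of differential characters. The proof itself occupies §§2–3.

The ingredients have precedents. Lemma 3.1 is Bott's [2], [1]. Lemma 2.1 is a variant of two familiar facts: flat characters annihilate topologically trivial ones [4], and the intermediate Jacobians form an ideal of square zero in Deligne cohomology [5]. What appears to be new is the use of such a lemma to avoid comparing connections.

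## 1. THE RING OF $\bar\partial$-SPARK CLASSES

Let $X$ be a complex manifold, not necessarily compact or Kähler. Write $\mathcal E^*\subset\mathcal D'^*$ for the complex-valued smooth forms and currents on $X$, and $\mathcal I^*$ for the locally integral currents. Let $F^p\mathcal E^*\subset F^p\mathcal D'^*$ consist of the elements having no components of type $(r,s)$ with $r<p$. In particular $F^\infty=0$.

**Definition 1.1.** For $1\le p\le\infty$ let $G_p$ be the complex
$$G_p^k=(\mathcal D'^k/F^p\mathcal D'^k)\oplus\mathcal I^{k+1},\qquad D(a,r)=(da+r,\,-dr).$$
A **spark** of level $p$ and degree $k$ is a pair $(a,r)\in G^k_p$ such that $D(a,r)=(\phi,0)$ with $\phi\in\mathcal E^{k+1}/F^p\mathcal E^{k+1}$. The group of sparks modulo $DG_p^{k-1}$ is denoted $\widehat{\mathbf H}^k(X,p)$. On it we set
$$\delta_1[a,r]=\phi,\qquad \delta_2[a,r]=[r]\in H^{k+1}(X;\mathbb Z).$$

These are the groups of [8, §§7, 14], with $\widehat{\mathbf H}^{0,k}(X)=\widehat{\mathbf H}^k(X,1)$. The group $\widehat{\mathbf H}^k(X)=\widehat{\mathbf H}^k(X,\infty)$ is the group of differential characters with values in $\mathbb C/\mathbb Z$. For a smooth form $\eta$ we write $[\eta]=[\eta,0]$. We use the following standard facts about differential characters ([3], [4], and [9] for the description by currents).

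**(A)** $\widehat{\mathbf H}^*(X)$ is a ring, functorial for smooth maps. Its product $*$ is graded commutative when $\widehat{\mathbf H}^k$ is given degree $k+1$. The maps $\delta_1$ and $\delta_2$ are natural ring homomorphisms.

**(B)** The kernel of $\delta_2$ consists of the classes $[\eta]$. These satisfy $f^*[\eta]=[f^*\eta]$ and
$$[\eta]*\beta=[\eta\wedge\delta_1\beta].$$

**(C)** If a closed form $\phi$ represents the complex image of an integral class $u$, there is a character $\gamma$ with $\delta_1\gamma=\phi$ and $\delta_2\gamma=u$. (Take an integral cycle $r\in u$ and solve $da=\phi-r$.)

Reduction modulo $F^p$ gives a homomorphism $\Pi:\widehat{\mathbf H}^*(X)\to\widehat{\mathbf H}^*(X,p)$ such that $\delta_2\Pi\alpha=\delta_2\alpha$ and $\delta_1\Pi\alpha=\delta_1\alpha \bmod F^p$.

**Proposition 1.2.** *The following sequence is exact:*
$$F^p\mathcal E^k\xrightarrow{\ \eta\mapsto[\eta]\ }\widehat{\mathbf H}^k(X)\xrightarrow{\ \Pi\ }\widehat{\mathbf H}^k(X,p)\longrightarrow0 .$$

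**Proof.** Let $\overline G_p$ be the quotient of $G_p$ by the subcomplex of pairs $(\phi,0)$ with $\phi$ smooth of degree $>k$. By definition $\widehat{\mathbf H}^k(X,p)=H^k(\overline G_p)$. The map $\overline G_\infty\to\overline G_p$ is onto, with kernel $K=F^p\mathcal D'^*/F^p\mathcal E^{>k}$.

Dolbeault cohomology may be computed with either forms or currents, so the filtration by type shows that $F^p\mathcal D'^*/F^p\mathcal E^*$ is acyclic. Hence $K$ has the same cohomology as its subcomplex $F^p\mathcal E^*/F^p\mathcal E^{>k}$. Thus $H^{k+1}(K)=0$, and $F^p\mathcal E^k$ maps onto $H^k(K)$. Now apply the long exact sequence. $\square$

This gives the ring structure and functoriality of [8, Theorems 10.5, 11.1 and 15.1]. The passage to a quotient ring follows [8] and [7]. Describing characters as the cohomology of a complex is standard; compare [11].

**Corollary 1.3.** *There is a unique product on $\widehat{\mathbf H}^*(X,p)$ for which $\Pi$ is a ring homomorphism. It is graded commutative and functorial for holomorphic maps, and $\delta_1,\delta_2$ are ring homomorphisms.*

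**Proof.** The ideal $F^p\mathcal E^*$ is preserved by holomorphic pull-back. By (B) and Proposition 1.2, $\ker\Pi$ is therefore an ideal preserved by holomorphic pull-back. Since $\Pi$ is onto, everything descends from (A). $\square$

From now on $p=1$. The kernel of $\delta_1$ on $\widehat{\mathbf H}^k(X,p)$ is by definition $H^k(G_p)$. The sheaves of locally integral currents, of all currents, and of $(0,*)$-currents are acyclic resolutions of $\mathbb Z$, $\mathbb C$ and $\mathcal O$ respectively (for the first see [6] and [10, Appendix A]). So the cones $G_\infty$ and $G_1$ compute the cohomology of $\mathbb C/\mathbb Z$ and $\mathcal O/\mathbb Z$, and the map $G_\infty\to G_1$ lies over the inclusion of these sheaves. After applying $\exp(2\pi\sqrt{-1}\,\cdot)$, we see that the restriction of $\Pi$ to the kernels of $\delta_1$ is the natural map
$$H^k(X;\mathbb C^\times)\longrightarrow H^k(X,\mathcal O^\times).\tag{1.1}$$

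## 2. PRODUCTS IN $H^*(X,\mathcal O^\times)$

The kernels of $\delta_1$ and $\delta_2$ annihilate one another.

**Lemma 2.1.** *If $x,y\in\widehat{\mathbf H}^{0,*}(X)$ satisfy $\delta_2x=0$ and $\delta_1y=0$, then $x*y=0$.*

**Proof.** Write $x=\Pi\alpha$ and $y=\Pi\beta$. Then $\delta_2\alpha=0$, so $\alpha=[\eta]$ by (B). Also $\delta_1\beta\in F^1\mathcal E^*$. Hence $x*y=\Pi[\eta\wedge\delta_1\beta]=0$. $\square$

**Proposition 2.2.** *Suppose $x_i,y_i\in H^{2i-1}(X,\mathcal O^\times)$ satisfy $\delta_2x_i=\delta_2y_i$ for $1\le i\le q$. If every monomial of $P\in\mathbb Z[t_1,\dots,t_q]$ has at least two factors, then*
$$P(x_1,\dots,x_q)=P(y_1,\dots,y_q).$$

**Proof.** These classes have even degree in the ring, so they commute. In each monomial replace the $x$'s by the $y$'s one factor at a time. Each step changes the monomial by a term $(x_i-y_i)*z$, where $z$ is a non-empty product of elements of $\ker\delta_1$. This term is zero by Lemma 2.1. $\square$

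## 3. BOTT VANISHING

Let $N$ be the normal bundle of a holomorphic foliation of codimension $q$ on $X$. We first recall Bott's forms, with a proof for completeness.

**Lemma 3.1** (Bott). *The complex Chern classes of $N$ are represented by closed forms $\phi_i\in F^i\mathcal E^{2i}$ such that $P(\phi_1,\dots,\phi_q)=0$ for every $P$ of weight $>q$.*

**Proof.** Cover $X$ by open sets $U_\alpha$ on which the foliation is defined by holomorphic submersions $w_\alpha:U_\alpha\to\mathbb C^q$. On overlaps, $w_\alpha$ is locally a holomorphic function of $w_\beta$. Hence $dw_\alpha^1,\dots,dw_\alpha^q$ are local generators of a globally defined ideal $J\subset\mathcal E^*$, and
$$dJ\subset J,\qquad J\subset F^1\mathcal E^*,\qquad J^{q+1}=0 .$$
The frames $e_\alpha$ of $N$ dual to the $dw_\alpha$ satisfy $e_\beta=e_\alpha g_{\alpha\beta}$, where $g_{\alpha\beta}$ is locally a holomorphic function of $w_\beta$. So $dg_{\alpha\beta}$ has entries in $J$.

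Patch the connections for which the $e_\alpha$ are parallel by a partition of unity $\{\rho_\alpha\}$. In the frame $e_\beta$ the resulting connection has matrix
$$\theta=\sum_\alpha\rho_\alpha\,g_{\alpha\beta}^{-1}dg_{\alpha\beta}.$$
Both $\theta$ and $\Omega=d\theta+\theta\wedge\theta$ have entries in $J$. The $i$-th Chern form $\phi_i$ is homogeneous of degree $i$ in the entries of $\Omega$, so it lies locally in $J^i$. By Chern–Weil theory [12, Appendix C] it is closed and represents $c_i(N)$. Finally, a polynomial of weight $>q$ in the $\phi_i$ lies locally in $J^{q+1}=0$. $\square$

We can now prove the theorem of the Introduction.

**Theorem 3.2.** *Let $x_i\in H^{2i-1}(X,\mathcal O^\times)$ satisfy $\delta_2x_i=c_i(N)$ for $1\le i\le q$. If $P$ has weight $k>q$, then $P(x_1,\dots,x_q)$ lies in the image of $H^{2k-1}(X;\mathbb C^\times)$.*

**Proof.** By (C) choose $\gamma_i\in\widehat{\mathbf H}^{2i-1}(X)$ with $\delta_1\gamma_i=\phi_i$ and $\delta_2\gamma_i=c_i(N)$. Since $\phi_i\in F^1\mathcal E^*$, the class $\Pi\gamma_i$ lies in $H^{2i-1}(X,\mathcal O^\times)$. Each variable has weight at most $q<k$, so every monomial of $P$ has at least two factors. Proposition 2.2 gives
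$$P(x_1,\dots,x_q)=P(\Pi\gamma_1,\dots,\Pi\gamma_q)=\Pi\,P(\gamma_1,\dots,\gamma_q).$$
But $\delta_1P(\gamma_1,\dots,\gamma_q)=P(\phi_1,\dots,\phi_q)=0$. Hence $P(\gamma_1,\dots,\gamma_q)\in H^{2k-1}(X;\mathbb C^\times)$, where $\Pi$ is the map (1.1). $\square$

The classes of Harvey and Lawson are defined by $\widehat d_i(E)=\Pi\,\widehat c_i(E,\nabla)$. Here $\nabla$ is the Chern connection of a hermitian metric on $E$, and $\widehat c_i$ is the Cheeger–Simons character. By [4], $\delta_2\widehat c_i=c_i(E)$ and $\delta_1\widehat c_i$ is the Chern form of $\nabla$, which has type $(i,i)$. Thus $\widehat d_i(E)$ is a class in $H^{2i-1}(X,\mathcal O^\times)$ lifting $c_i(E)$. We obtain their theorem, with a weaker hypothesis on both the bundle and the weight.

**Corollary 3.3.** *Let $E$ be a holomorphic bundle of rank $q$ which is smoothly isomorphic to the normal bundle of a holomorphic foliation of $X$. For every $P$ of weight $k>q$, the class $P(\widehat d_1(E),\dots,\widehat d_q(E))$ lies in the image of $H^{2k-1}(X;\mathbb C^\times)$.* $\square$

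In the range $k>2q$ considered in [8], Lemma 2.1 gives more.

**Corollary 3.4.** *In Theorem 3.2 suppose that $k>2q$ and that $X$ has finitely generated homology. Then $P(x_1,\dots,x_q)$ has finite order. It is zero if $H^*(X;\mathbb Z)$ is torsion-free.*

**Proof.** Write a monomial as $x_i*B(x)$, where $B$ has weight $k-i>q$. By Lemma 3.1 the integral class $\delta_2B(x)$ vanishes over $\mathbb C$. It is therefore killed by an integer $m\geq1$, with $m=1$ in the torsion-free case. Lemma 2.1 gives $(mB(x))*x_i=0$. $\square$

**Remark 3.5.** The bound $k>q$ is sharp. For the foliation of $\mathbb P^q$ by points, $c_q(N)$ is non-zero over $\mathbb C$, whereas $\delta_2$ of any class coming from $\mathbb C^\times$-cohomology vanishes over $\mathbb C$.

**Remark 3.6.** The map (1.1) is written as an inclusion in [8]. It need not be injective, so the theorem must be read as a statement about its image. For example, on the Stein manifold $X=(\mathbb C^\times)^{2k-1}$ one has $H^{2k-1}(X;\mathbb C^\times)=\mathbb C^\times$, while $H^{2k-1}(X,\mathcal O^\times)=H^{2k}(X;\mathbb Z)=0$.

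**Remark 3.7.** Products in the higher-level Deligne groups $H^{2k}_{\mathcal D}(X,\mathbb Z(k))$ do depend on the lifts of their factors. The argument above therefore does not replace Hao's treatment [7] of those groups.
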